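# Fans and uniform matroids are the only obstructions to bounded branch-depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of DeVos, Kwon and Oum that every matroid of sufficiently large branch-depth has the fan $M(F_n)$ or the uniform matroid $U_{n,2n}$ as a minor. Branch-depth $2^{2^{O(n^8)}}$ suffices, and $2^{\Omega(n)}$ is necessary. For matroids of branch-width at most $w$, we improve the bound $3(3w)^{2n}$ of Gollin, Hendrey, Mayhew and Oum to $4w\binom{2n+3w-3}{2n-1}$, and we show that this is optimal up to a constant factor in the exponent. For $\mathrm{GF}(q)$-representable matroids we obtain the bound $q^{O(n^3)}$.

## 1. Introduction

We follow Oxley [12]. The connectivity function of a matroid $M$ on $E$ is $\lambda_M(S)=r(S)+r(E-S)-r(E)$. A *decomposition* of $M$ is a tree, with at least one internal node, whose leaves are the elements of $E$. The *branches* at an internal node are the subsets of $E$ lying in the components obtained by deleting that node.

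The *branch-depth* $\operatorname{bd}(M)$ is the least $k$ for which some decomposition has radius at most $k$ and satisfies $\lambda_M(S)\le k$ for every union $S$ of branches at an internal node. It is $0$ if $|E|\le1$. Branch-width $\operatorname{bw}(M)$ has the usual normalisation, in which an edge displaying $S$ has width $\lambda_M(S)+1$. The fan $F_n$ is an $n$-vertex path together with a vertex adjacent to the whole path.

**Conjecture** (DeVos, Kwon and Oum [4]). *For every $n$, every matroid of sufficiently large branch-depth has an $M(F_n)$-minor or a $U_{n,2n}$-minor.*

### Previous results

Kwon, McCarty, Oum and Wollan [10] proved the conjecture for binary matroids. That case also follows from the later work of Ahn, Hendrey, Kwon and Oum [1].

To my knowledge, the strongest previous result is due to Gollin, Hendrey, Mayhew and Oum [8]: a matroid with branch-width at most $w$ and no $M(F_n)$-minor has branch-depth less than $3(3w)^{2n}$. Using grid theorems, including that of Geelen, Gerards and Whittle [5], they deduced the conjecture for quasi-graphic matroids and for matroids with no $U_{2,q+2}$- or $U_{q,q+2}$-minor. They also showed that the full conjecture would follow from the grid conjecture of Johnson, Robertson and Seymour for general matroids.

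### New results

We prove the conjecture unconditionally. All implied constants are absolute.

**Theorem 1.** *Let $n,s\ge2$. Every matroid with no $M(F_n)$-minor and no $U_{s,2s}$-minor has branch-depth at most*
$$2^{2^{O(n^2s^5(s+\log n))}}.$$

Fans and uniform matroids have unbounded branch-depth [4]. Hence a minor-closed class has bounded branch-depth if and only if it omits some fan and some uniform matroid.

Let $D(n,w)$ be the largest branch-depth of a matroid with branch-width at most $w$ and no $M(F_n)$-minor.

**Theorem 2.** *For $n,w\ge3$,*
$$\binom{\lfloor (n-3)/2\rfloor+w-3}{w-3}^{1/2}\le D(n,w)<4w\binom{2n+3w-3}{2n-1}.$$
*The upper bound holds for all $n,w\ge2$. In particular, $\log D(n,w)=\Theta\big(\log\binom{n+w}{w}\big)$ for $n\ge5$ and $w\ge4$.*

The upper bound is at most $4w(3w)^{2n-1}$, so it is always smaller than the bound in [8]. For fixed $w$ it is polynomial in $n$, where the earlier bound is exponential. Since $\operatorname{bw}(U_{n,2n})>2n/3$, the lower bound shows that the threshold in the conjecture is at least $2^{\Omega(n)}$. The gap between this and Theorem 1 remains open.

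**Theorem 3.** *Let $n,q\ge2$. A matroid with no $M(F_n)$-, $U_{2,q+2}$- or $U_{q,q+2}$-minor has branch-width at most $q^{O(n^2)}$ and branch-depth at most $q^{O(n^3)}$. In particular, this holds for $\mathrm{GF}(q)$-representable matroids with no $M(F_n)$-minor.*

Section 3 proves the upper bound in Theorem 2 by refining the nested lollipops of [8], which follow the strategy of [10]. Sections 4 and 5 contain the main new argument, which bounds branch-width without a grid theorem and completes the proof of the conjecture. Section 6 derives the bounds in Theorems 1 and 3. Section 7 proves the lower bound.

## 2. Preliminaries

Write $r(X\mid K)=r(X\cup K)-r(K)$. When computing ranks in $M/K$, we regard elements of $K$ as loops. Sets $X_i$ are *skew over $K$* if $r(\bigcup X_i\mid K)=\sum r(X_i\mid K)$. A set $Z$ is *well-linked* if $\lambda(S)\ge\min(|Z\cap S|,|Z-S|)$ for all $S\subseteq E$.

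The function $\lambda$ is symmetric, submodular and invariant under duality. Moreover $\lambda(S)\le|S|$, with equality exactly when $S$ is independent and coindependent. We use the following known facts.

* **(C1)** If $N$ is a minor of $M$ and $S\subseteq E(M)$, then $0\le\lambda_M(S)-\lambda_N(S\cap E(N))\le|E(M)-E(N)|$. See [12] and [8, Lemma 2.3].
* **(C2)** If also $S\subseteq E(N)$, then $\lambda_M(S)\le\lambda_N(S)+\lambda_M(E(N))$ [8, Lemma 2.2].
* **(C3)** If $w\ge2$, $\operatorname{bw}(M)\le w$ and $|Z|\ge3w-2$, then $E$ has a partition $(X_1,X_2)$ with $\lambda(X_1)<w$ and $|Z\cap X_j|\ge w$ for $j=1,2$ [8, Lemma 2.7].
* **(C4)** If $\operatorname{bw}(M)>k+1$, then $M$ has a well-linked set of size $k$ [11, Section 5].
* **(C5)** *Tutte's linking theorem* [12]. For disjoint $A,Y\subseteq E$, some minor $N$ on $A\cup Y$ has $\lambda_N(A)=\min\{\lambda_M(S):A\subseteq S\subseteq E-Y\}$.

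For a basis $B$, the *fundamental graph* $G_B$ joins each $e\notin B$ to the other elements of its fundamental circuit. For $X\subseteq E$, put
$$M_B[X]=(M/(B-X))|X.$$
This minor has basis $B\cap X$ and fundamental graph $G_B[X]$. Its components are those of $G_B[X]$. Any basis of $M_B[X]$, together with $B-X$, is a basis of $M$.

Suppose $B'$ is another basis and $B\triangle B'\subseteq X$. Then:

* **(B1)** $M_{B'}[D]=M_B[D]$ for all $D\supseteq X$.
* **(B2)** A vertex outside $X$ with no $G_B$-neighbour in $X$ has the same neighbours in $G_{B'}$, because its fundamental circuit or cocircuit is unchanged.

Let $\pi(M)$ be the largest number of vertices of an induced path in a fundamental graph of $M$. This parameter is minor-monotone and invariant under duality. By [8, Proposition 3.12],
$$\pi(M)\ge2n\ \Longrightarrow\ M\text{ has an }M(F_n)\text{-minor}\ \Longrightarrow\ \pi(M)\ge2n-1.\tag{1}$$

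## 3. From branch-width to branch-depth

**Lemma 4.** *Partition $E(N)$ into nonempty sets $P$, and let $N_P$ be a matroid on $P$. Suppose that $c\ge1$ is an integer and $\lambda_N(S)\le c+\sum_P\lambda_{N_P}(S\cap P)$ for all $S$. Then $\operatorname{bd}(N)\le c+\max_P\operatorname{bd}(N_P)$.*

*Proof.* Let $b$ be the maximum. Root an optimal decomposition of each $N_P$ at a centre, using a single node if $|P|=1$. If there are several parts, join all the roots to a new node. The radius is at most $b+1$.

A union of branches at an internal node splits at most one part $P$. If it splits $P$, it meets $P$ in a union of branches at a node of the decomposition of $N_P$. Its connectivity is therefore at most $c+b$. ∎

**Proof of the upper bound in Theorem 2.** Let $\operatorname{bw}(M)\le w$ and $\pi(M)\le2n-1$. Put $m=3w-2$.

A *lollipop* for a basis $B$ is a pair $(P,D)$ such that:

* $G_B[D]$ is connected;
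* $P$ is an induced path of $G_B$ with an end $z\in D$, called the *tip*;
* no other vertex of $P$ lies in $D$ or has a neighbour in $D-z$.

By (B1) and (B2), it remains a lollipop for every basis $B'$ with $B\triangle B'\subseteq D-z$.

A *state* consists of a basis $B$, a nonempty set $C$ with $G_B[C]$ connected, and lollipops $(P_1,D_1),\dots,(P_k,D_k)$ with tips $z_i$, where $0\le k\le m$. We require
$$D_{i+1}\subseteq D_i-z_i,\qquad C\subseteq D_i-z_i,\qquad |P_1|\ge\dots\ge|P_k|.$$
Here $|P_i|$ counts vertices. The *type* of the state is $(|P_1|,\dots,|P_k|)$, padded with zeros to length $m$. Order the $\binom{2n-1+m}{2n-1}$ nonincreasing sequences in $\{0,\dots,2n-1\}^m$ lexicographically.

We show by induction on $h$ that if exactly $h$ sequences exceed the type of a state, then
$$\operatorname{bd}(M_B[C])\le4wh.$$
The theorem follows by applying this to each component of $M$ with $k=0$, and then using Lemma 4 with $c=1$.

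*Case 1: $k<m$.* Then $h\ge1$. Choose $z\in C$ and append the lollipop with one-vertex path $z$ and set $C$. Every component of $G_B[C-z]$ now gives a state of larger type. By (C1), Lemma 4 applies to these components and $\{z\}$ with $c=1$.

*Case 2: $k=m$.* Apply (C3) to the set of tips, obtaining $(X_1,X_2)$. Fix $j\in\{1,2\}$, put $C_j=C\cap X_j$, and let $Z$ consist of $w$ tips outside $X_j$.

In $M_B[Z\cup C_j]$ we have $\lambda(Z)<|Z|$, so $Z$ is dependent or codependent. The definitions are self-dual, so assume that $Z$ is dependent. Contracting $Z\cap B$ shows that some $O\subseteq Z-B$ is a circuit of $M_B[O\cup C_j]$.

Let $z_i\in O$ have least index. Extend $O-z_i$ to a basis of $M_B[O\cup C_j]$, and let $B_j$ be the corresponding basis of $M$. Since $z_i$ lies in neither $B$ nor $B_j$,
$$B\triangle B_j\subseteq(O-z_i)\cup C_j\subseteq D_i-z_i.$$
Thus the first $i$ lollipops are lollipops for $B_j$. Moreover, $z_i$ has no neighbour in $C_j$ in $G_{B_j}$.

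Let $C'$ be a component of $G_{B_j}[C_j]$. A shortest path from $z_i$ to $C'$ in $G_{B_j}[D_i]$ has at least two edges. Extend $P_i$ along it, stopping at the last vertex $z'$ before $C'$. This gives a lollipop $(P',C'\cup\{z'\})$ with $|P'|>|P_i|$.

Let $i'\le i$ be least with $|P_{i'}|<|P'|$. Replace lollipops $i',\dots,m$ by the new one. Together with $B_j$ and $C'$, this is a state of larger type. Hence $h\ge1$ and $\operatorname{bd}(M_{B_j}[C'])\le4w(h-1)$.

For $S\subseteq C_j$, facts (C2), (C1) and (B1) give
$$\lambda_{M_B[C]}(S)\le\lambda_{M_B[C_j]}(S)+w\le\lambda_{M_B[O\cup C_j]}(S)+w\le\lambda_{M_{B_j}[C_j]}(S)+2w.$$
Connectivity is subadditive, and is additive over components. So Lemma 4 applies with $c=4w$ to all the matroids $M_{B_j}[C']$, for $j=1,2$. This completes the induction. ∎

## 4. Packing parallel pairs

In Sections 4–6, let $s\ge2$ and $d=4^s$. Let $\mathcal C$ be a class of matroids with no $U_{s,2s}$-minor that is closed under minors and duality.

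Let $\tau(M)$ be the least number of sets of rank less than $s$ that cover $E(M)$. A *covering bound* for $\mathcal C$ is an integer-valued function $\phi$ such that, for all $r\ge1$, we have $\phi(r)\ge r$ and $\tau(M)\le\phi(r)$ whenever $M\in\mathcal C$ has rank at most $r$.

The next lemma is due to Geelen and Kabell [6].

**Lemma 5.** *In a member of $\mathcal C$, every set of rank $s$ is covered by at most $d$ sets of smaller rank. Consequently $d^r$ is a covering bound.*

*Proof.* In the given set, extend a basis to a maximal subset $U$ all of whose $s$-subsets are independent. Then $|U|<2s$, and the closures of the $(s-1)$-subsets of $U$ cover the set.

A set of rank less than $s$ in $M/e$ has rank at most $s$ in $M$. The second assertion follows by induction on the rank. ∎

**Lemma 6.** *Let $h,m\ge1$. Let $Y_i\subseteq X_i$ be sets in a matroid, with $r(X_i)\le h$ and $r(\bigcup Y_i)\ge h^2m$. Then there are $K\subseteq\bigcup X_i$ and $m$ indices for which the $X_i$ are skew over $K$ and $r(Y_i\mid K)>0$.*

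*If $Y_i=X_i$ for all $i$, we may also require that $K$ is independent and that $r(X_i\mid K)=1$ for these indices.*

*Proof.* Start with $K=\emptyset$, and call $i$ *active* if $r(Y_i\mid K)>0$. Take a maximal family of active indices whose sets $X_i$ are skew over $K$. If it has fewer than $m$ members, add these sets to $K$ and repeat.

Each round increases $r(K)$ by at most $h(m-1)$. By maximality, it decreases $r(X_i\mid K)$ for every active $i$. After $h$ unsuccessful rounds no index is active, so $r(\bigcup Y_i)\le h^2(m-1)$, a contradiction.

For the last assertion, add to $K$ all but one element of a basis over $K$ of each selected set. Then replace $K$ by a basis of $K$. ∎

A *$t$-packing rooted in $A$* is a minor that is a direct sum of $t$ copies of $U_{1,2}$, each containing an element of $A$. A matroid has such a packing if and only if its dual does.

**Lemma 7.** *If $N$ has no $t$-packing rooted in $A$, then the set of elements of $A$ lying in circuits of size at most $h$ has rank less than $h^2t$.*

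*Proof.* Otherwise apply Lemma 6 with $Y_a=\{a\}$ and $X_a$ a circuit of size at most $h$ through $a$. Each of the $t$ selected elements $a$ is a nonloop of $N/K$ spanned by $X_a-a$. It therefore lies in a circuit of $N/K$ of size at least two inside $X_a$.

These $t$ circuits are skew. In each, contract everything except $a$ and one other element. This gives a packing. ∎

Call $k$ *$t$-good* if every $N\in\mathcal C$ with disjoint bases $A,J$ of size $k$ has a $t$-packing rooted in $A$.

**Lemma 8.** *Let $\phi$ be a covering bound, $p=s^2t$ and $h=p+s\phi(p)$. Then $ph^2t$ is $t$-good.*

*Proof.* Suppose that $N,A,J$ is a counterexample. We may assume $E(N)=A\cup J$. Partition $J$ into $h^2t$ sets $R$ of size $p$.

For each $R$, the matroid $N/(J-R)$ has rank $p$, so it is covered by $\phi(p)$ sets of rank less than $s$. Choosing a basis of each shows that all but at most $s\phi(p)$ elements of $A$ lie in circuits of size at most $s$ in this minor. By Lemma 7, those elements have rank less than $p$, so they lie in a hyperplane. Its complement is a cocircuit $D_R$ of $N$ with
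$$D_R\subseteq R\cup A,\qquad |D_R|\le h.$$

Since $J$ is a basis, $D_R$ meets $R$. Thus each $D_R$ has an element belonging to no other, and their union has nullity at least $h^2t$ in $N^*$. As $J$ is independent in $N^*$, this union contains at least $h^2t$ elements of $A$. But $A$ is also independent in $N^*$, which contradicts Lemma 7 for $N^*$. ∎

## 5. Growing a fan from a well-linked set

Fix a covering bound $\phi$. Call a nonempty set $T$ *$k$-unbreakable* if $\lambda(S)>k$ whenever $|T|/3\le|S\cap T|\le2|T|/3$. By (C1), a set that is $k$-unbreakable in a minor of $M$ is $k$-unbreakable in $M$.

We first find a contraction that turns many elements of a well-linked set into loops, while another part of the set remains unbreakable. The use of a sparsest cut is inspired by well-linked decompositions of graphs, as in [2].

**Lemma 9.** *Let $k\ge1$, and let $Z$ be well-linked in $M\in\mathcal C$ with $|Z|\ge72s\,\phi(8sk)$. Then there are disjoint sets $A,T\subseteq Z$ and $I\subseteq E-(A\cup T)$ such that:*

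* *$|A|=k$ and $A\subseteq\operatorname{cl}(I)$;*
* *$|T|\ge3k$ and $T$ is $k$-unbreakable in $M/I$.*

*Proof.* Put $\theta=sk\ge2$. Choose $Z_0\subseteq Z$ of size $36s\,\phi(8\theta)\ge36\theta$. Since $|Z_0|\le|Z|/2$, we have $\lambda(Z_0)=|Z_0|$, so $E-Z_0$ is spanning. Define
$$\mu(S)=\frac{|S\cap Z_0|}{|Z_0|},\qquad g(x)=36\theta x(1-x)-\theta-1.$$
Choose $I_0\subseteq E-Z_0$ maximal such that $N=M/I_0$ satisfies
$$\lambda_N(S)\ge g(\mu(S))\quad\text{for all }S\subseteq E(N).\tag{2}$$
The empty set qualifies because $Z$ is well-linked. The set $E-Z_0$ does not, because contracting it leaves rank zero, while $g(1/2)>0$.

So some further single-element contraction violates (2). By (C1), there is a partition $(X,Y)$ of $E(N)$ with $\mu(X)\le1/2$ and
$$\lambda_N(X)=\lambda_N(Y)<g(\mu(X))+1=g(\mu(Y))+1.\tag{3}$$
In particular, $\lambda_N(X)<8\theta$. Since $\lambda_N(X)\ge0$, we also have $\mu(X)>1/36$.

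As $Z_0$ is coindependent in $N$, there is a basis $K\subseteq X-Z_0$ of $N/Y$. Put $N'=N/K$. Then
$$N'|Y=N|Y,\qquad N'/(X-K)=N/X,\qquad r_{N'}(X-K)=\lambda_N(X)<8\theta.$$

Let $T=Z_0\cap Y$, so that $|T|\ge18\theta\ge3k$. Suppose $S\subseteq E(N')$ contains between one third and two thirds of $T$. Put $Y_1=Y\cap S$, $Y_2=Y-S$ and $y_i=\mu(Y_i)$. Then $y_1y_2\ge\frac29\cdot\frac14=\frac1{18}$. Expanding the definition of $\lambda$, and then using (2) and (3), gives
$$\begin{aligned}
2\lambda_{N'}(S)&\ge\lambda_{N|Y}(Y_1)+\lambda_{N/X}(Y_1)\\
&=\lambda_N(Y_1)+\lambda_N(Y_2)-\lambda_N(Y)\\
&>g(y_1)+g(y_2)-g(y_1+y_2)-1\\
&=72\theta y_1y_2-\theta-2\ \ge\ 2\theta.
\end{aligned}$$
Thus $T$ is $\theta$-unbreakable in $N'$.

Partition $Z_0\cap X$ into $\phi(8\theta)$ possibly empty sets of rank less than $s$ in $N'$. Their average size exceeds $s$. The union of the $k$ largest therefore has at least $sk$ elements and rank at most $(s-1)k$.

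Let $J$ be a basis of this union, and let $A$ consist of $k$ of its other elements. Put $I=I_0\cup K\cup J$. Then $A\subseteq\operatorname{cl}_M(I)$. Since $\theta-|J|\ge k$, (C1) shows that $T$ is $k$-unbreakable in $M/I$. ∎

For each $t\ge1$, fix a $t$-good integer $k(t)$, and put
$$f(t)=72s\,\phi(8s\,k(t)).\tag{4}$$

**Lemma 10.** *Let $Z$ be well-linked in $M\in\mathcal C$ with $|Z|\ge f(t)$. Then $M$ has a minor $M'$ with a well-linked set $Z'\subseteq Z$ of size $t$ such that, for each $z\in Z'$, a parallel extension of $M'$ at $z$ is a minor of $M$.*

*Proof.* Put $k=k(t)$, and take $A,T,I$ from Lemma 9. Call a set $S$ *admissible* if $A\subseteq S$ and $|S\cap T|\le2|T|/3$. Every admissible set has $\lambda_M(S)\ge k$, because $Z$ is well-linked.

Choose $I'\subseteq I$ maximal such that every admissible set in $M_1=M/I'$ has connectivity at least $k$. Call an admissible set *tight* if its connectivity in $M_1$ equals $k$. The set $A$ is tight.

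*Step 1: a tight set $X$ with $A\subseteq\operatorname{cl}_{M_1}(X-A)$.* The set $T$ is $k$-unbreakable in $M_1$, so each tight set contains less than a third of $T$. The union and intersection of two tight sets are therefore admissible. By submodularity they are tight. Hence there is a largest tight set $X$. Put $Y=E(M_1)-X$.

Let $e\in I-I'$. By maximality, some admissible $S$ in $M_1/e$ has connectivity less than $k$. Since $e\notin T$, (C1) shows that $S\cup\{e\}$ is tight. Thus $I-I'\subseteq X-A$, and so $X-A$ spans $A$ in $M_1$.

*Step 2: the parallel pairs.* Every set between $A$ and $X$ is admissible. By (C5), there is $K_0\subseteq X-A$ such that, in $M_1/K_0$, the set $A$ is independent and is spanned by $Y$. Choose $K_0$ maximal with these properties. Then $Y$ spans $X-K_0$ in $M_1/K_0$, since an element it did not span could be added to $K_0$.

It follows that $N=(M_1/K_0)|(X-K_0)$ has rank $\lambda_{M_1/K_0}(X-K_0)\le k$. So $A$ is a basis of $N$. By Step 1, $N$ has another basis disjoint from $A$.

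Since $k$ is $t$-good, there are $K_1\subseteq E(N)$ and a $t$-set $Z'\subseteq A-K_1$ such that, in $N/K_1$, the set $Z'$ is independent and each of its elements has a parallel partner. By enlarging $K_1$, we may assume that $Z'$ is a basis of $N/K_1$. Put
$$K=K_0\cup K_1,\qquad M'=(M_1/K)|(Y\cup Z').$$
The required parallel extensions are restrictions of $M_1/K$.

*Step 3: $Z'$ is well-linked in $M'$.* Compute ranks in $M_1$. Since $K\cup Z'$ spans $X$, every $Y'\subseteq Y$ satisfies
$$\lambda_{M_1}(Y')-\lambda_{M'}(Y')=r(Y')-r(Y'\mid K)=r(K)-r(K\mid Y').$$
This quantity is nondecreasing in $Y'$. At $Y'=Y$ it equals $k-t$, because $Z'$ is independent and spanned by $Y$ in $M'$. So it is always at most $k-t$.

Let $S\subseteq E(M')$. Replacing $S$ by its complement if necessary, assume that it contains at most half of $T\cap Y$. Since $|X\cap T|<|T|/3$, the set $S\cup X$ is admissible. Hence $\lambda_{M_1}(Y-S)\ge k$, and
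$$\lambda_{M'}(S\cup Z')=\lambda_{M'}(Y-S)\ge t.$$
Therefore $\lambda_{M'}(S)\ge t-|Z'-S|=|Z'\cap S|$, as required. ∎

Write $f^j$ for the $j$th iterate of $f$.

**Proposition 11.** *If $M\in\mathcal C$ has no $M(F_n)$-minor, then $\operatorname{bw}(M)\le f^{2n-2}(2)+1$.*

*Proof.* By (C4), it suffices to prove the following by induction on $j$: if $Z$ is well-linked in $M\in\mathcal C$ and $|Z|\ge f^{2j-2}(2)$, then $M$ has an $M(F_j)$-minor with an end spoke in $Z$.

For $j=1$, each $z\in Z$ has $\lambda(\{z\})\ge1$, so it is a nonloop.

For $j>1$, apply the dual of Lemma 10 to obtain $(M',Z')$ with $|Z'|=f^{2j-3}(2)$. Apply Lemma 10 to that pair to obtain $(M'',Z'')$ with $|Z''|=f^{2j-4}(2)$. By induction, $M''$ has an $M(F_{j-1})$-minor with an end spoke $z\in Z''$.

Parallel extension at $z$ commutes with deleting and contracting other elements, provided $z$ remains a nonloop. The dual statement holds for series extension. So we obtain a minor of $M$ from this fan by first adding an element parallel to $z$, and then adding an element in series with $z$. The result is $M(F_j)$, with $z$ as an end spoke. ∎

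Let $\mathcal C(n,s)$ be the class of matroids with $\pi(M)<2n$ and no $U_{s,2s}$-minor. It is closed under minors and duality. By (1), it contains every matroid considered in Theorem 1. Lemmas 5 and 8 and Proposition 11 bound the branch-width of these matroids, and Section 3 then bounds their branch-depth. **This proves the conjecture.**

## 6. Explicit bounds

### 6.1. General matroids

Let $\mathcal C=\mathcal C(n,s)$. A polynomial covering bound with unspecified exponent follows from Geelen and Nelson [7]. We prove an explicit one, borrowing their ideas of weighted covers and thick sets. Put
$$\ell=s^2n,\quad u=\ell+s,\quad \rho=su,\quad \beta=2nd,\quad m=2(\rho+n+1)\beta^{\rho\ell}.$$

**Lemma 12.** *Let $M\in\mathcal C$ and $r(V)\le\rho$. There do not exist $m$ independent $(\ell+1)$-sets of $M$ that are skew over $V$ and each consist of mutually parallel nonloops of $M/V$.*

*Proof.* Suppose that $X_a=\{x_{a,0},\dots,x_{a,\ell}\}$, for $1\le a\le m$, are such sets. They are disjoint. Put $C=\{x_{a,0}:1\le a\le m\}$ and $N=M/C$. In $N$, all the $x_{a,i}$ are spanned by $V$. By skewness, $x_{a,1},\dots,x_{a,\ell}$ are independent in $N$ for each $a$.

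For a set $\mathcal A$ of indices, put $V_i=\{x_{a,i}:a\in\mathcal A\}$. Choose $\mathcal A$ to maximise
$$|\mathcal A|\,\beta^{-\sum_{i=1}^{\ell}r_N(V_i)}.$$
Then $|\mathcal A|\ge2(\rho+n+1)$. Maximality also gives:

$(*)$ A flat of $N$ that does not contain $V_i$ contains at most $|\mathcal A|/\beta$ elements of $V_i$.

If $r_N(V_i)\ge s$, contract a subset of $V_i$ to reduce its rank to $s$. Lemma 5 then covers $V_i$ by $d<\beta$ flats, none containing $V_i$. This contradicts $(*)$, so $r_N(V_i)<s$ for all $i$.

The union of the $V_i$ has rank at least $\ell=s^2n$. By Lemma 6, after renumbering, there is an independent set $K\subseteq\bigcup V_i$ of $N$ such that $V_1,\dots,V_n$ are skew sets of rank one in $N/K$. Note that $|K|\le\rho$.

By $(*)$, at most $|\mathcal A|/2$ indices $a\in\mathcal A$ have $x_{a,i}\in\operatorname{cl}_N(K)$ for some $1\le i\le n$. At most $\rho$ have $X_a\cap K\neq\emptyset$. Choose distinct $a_0,\dots,a_n\in\mathcal A$ of neither kind. For $1\le i,j\le n$, put
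$$p_i=x_{a_0,i},\qquad c_j=x_{a_j,0},\qquad M'=M/\big(K\cup(C-\{c_1,\dots,c_n\})\big).$$
Two contractions of $M'$ determine the circuits we need.

* In $M'/\{c_1,\dots,c_n\}=N/K$, the $p_i$ are independent and $x_{a_j,i}$ is parallel to $p_i$.
* In $M'/V$, the $p_i$ are loops, the $c_j$ are independent, and $x_{a_j,i}$ is parallel to $c_j$. This follows from skewness, since forming $M'$ contracts only elements of sets $X_a$ with $a\notin\{a_1,\dots,a_n\}$.

Hence $\{p_1,\dots,p_n,c_1,\dots,c_n\}$ is independent in $M'$ and spans $x_{a_j,i}$. By the first statement, the fundamental circuit of $x_{a_j,i}$ contains $p_i$ and no other $p_{i'}$. By the second, it contains $c_j$ and no other $c_{j'}$. Thus
$$p_1,\ x_{a_1,1},\ c_1,\ x_{a_1,2},\ p_2,\ \dots,\ c_n$$
is an induced path with $4n-1$ vertices in a fundamental graph of $M'$. This contradicts $\pi(M)<2n$. ∎

**Lemma 13.** *The class $\mathcal C(n,s)$ has a covering bound $\phi(r)=\gamma r^{\rho+1}$, where $\gamma\ge s$ and $\log\log\gamma=O(n^2s^5(s+\log n))$.*

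*Proof.* Let $M\in\mathcal C$ have a basis $\{b_1,\dots,b_r\}$, with $r\ge1$. Put $B_j=\{b_1,\dots,b_j\}$ and
$$W=s\,d^{s^2m}(r+1)^\rho.$$
For $S\subseteq E$, let $c_j(S)$ be the minimum of $\sum_P r(P\mid B_j)$ over all partitions of $S$ into sets $P$ with $r(P\mid B_j)<s$.

*Claim. If $c_j(S)>W$, then $c_j(S-Q)<c_j(S)$ for some set $Q$ with $r_M(Q)\le\rho$.*

Suppose not, and take an optimal partition of $S$. Then $P-Q$ spans $P$ in $M/B_j$, for every part $P$ and every $Q$ with $r_M(Q)\le\rho$. We can therefore greedily choose $u$ disjoint bases of $P$ in $M/B_j$ whose union $X_P$ is independent in $M$. At each step, take $Q$ to be the $M$-closure of the elements of $P$ already chosen.

Extend $X_P$ to a basis of $X_P\cup B_j$. The set $V_P$ of unused elements of $B_j$ has size at most $\rho$, and $X_P$ is independent in $M/(B_j-V_P)$.

There are at most $(r+1)^\rho$ possibilities for $V_P$. So, for some $V$, the parts with $V_P=V$ contribute more than $s\,d^{s^2m}$ to $c_j(S)$. Their union has rank at least $s^2m$ in $M/B_j$, since otherwise Lemma 5 would give a cheaper partition.

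Apply Lemma 6 in $M/B_j$ to the corresponding sets $X_P$. We obtain an independent set $K$ of $M/B_j$, and $m$ sets $X_P$ that are skew and of rank one over $B_j\cup K$.

For each selected $P$, each of its $u$ bases contains a nonloop of $M/(B_j\cup K)$. Choose one from each basis, forming a set $X'_P$. In $M_1=M/(B_j-V)$, we have
$$r(K\mid X'_P)\ge r(K\mid X'_P\cup V)\ge|K|-(s-1).$$
Consequently $r_{M_1/K}(X'_P)\ge u-(s-1)=\ell+1$. Independent $(\ell+1)$-subsets of the $X'_P$ now contradict Lemma 12 in $M_1/K$. This proves the claim.

Start with $S=E$ and $j=r$, so that $c_j(S)=0$. Whenever $j\ge1$ and $c_j(S)\le W$, the set $S$ is a union of at most $W+1$ sets of rank less than $s$ over $B_j$. Lemma 5 gives $c_{j-1}(S)\le sd(W+1)$. By the claim, removing at most $sd(W+1)$ sets of rank at most $\rho$ from $S$ achieves $c_{j-1}(S)\le W$.

Continue down to $j=0$. Each removed set is covered by $d^\rho$ sets of rank less than $s$, so
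$$\tau(M)\le(rs\,d^{\rho+1}+1)(W+1)\le\gamma r^{\rho+1},\qquad \gamma=2^{\rho+2}s^2d^{s^2m+\rho+1}.$$
Finally, $\log\log\gamma=O(\rho\ell\log\beta)=O(n^2s^5(s+\log n))$. ∎

**Proof of Theorem 1.** Lemmas 8 and 13 and equation (4) give $f(t)\le(\gamma t)^a$ with $a=O(\rho^2)$. Hence $\log f^{j}(2)\le(2a)^j\log\gamma$. By Proposition 11, the branch-width is at most some $w$ with
$$\log\log w=O(n\log\rho+\log\log\gamma)=O(n^2s^5(s+\log n)).$$
By Section 3, the branch-depth is less than $4w(3w)^{2n-1}$, which has the required size. ∎

### 6.2. Excluding a line and its dual

A linear covering bound allows a stronger form of Lemma 8. The sampling argument below is related to the use of packing bounds for set systems in [3].

**Lemma 14.** *Suppose that $\phi(r)=cr$ is a covering bound. If $k\ge2h^2t$, where $h=\lceil17s^2c\ln(2k)\rceil$, then $k$ is $t$-good.*

*Proof.* Let $N,A,J$ be a counterexample. Let $A_1$ consist of the elements of $A$ lying in no circuit of size at most $h$. By Lemma 7, $|A_1|>k/2$.

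For each $s$-set $S\subseteq A_1$, the matroid $N|(J\cup S)$ has corank $s$. Counting hyperplanes of its dual shows that it has at most $(2k)^s$ circuits. There are therefore at most $(2k)^{2s}$ such circuits in total. Each meets $A_1$, and so contains at least $h-s\ge h/2$ elements of $J$.

Sample $p=\lfloor k/(2sc)\rfloor\ge k/(4sc)$ elements of $J$, independently and uniformly. The probability that some such circuit is missed is at most $(2k)^{2s}e^{-ph/(2k)}<1$. So some $R\subseteq J$ with $|R|\le p$ meets them all.

In $N/(J-R)$, which has rank at most $p$, every $s$-subset of $A_1$ is independent. Hence $|A_1|\le(s-1)cp<k/2$, a contradiction. ∎

**Proof of Theorem 3.** Let $\mathcal C$ consist of the matroids with $\pi(M)<2n$ and no $U_{2,q+2}$- or $U_{q,q+2}$-minor. We may take $s=q$. We claim that $\phi(r)=q^nr$ is a covering bound.

It suffices to show that simple members of $\mathcal C$ satisfy $|E|\le q^nr(M)$. Take a counterexample of least rank. Each element $e$ lies on at most $q^n(r(M)-1)$ lines, by minimality applied to the simplification of $M/e$. So the lines through $e$ with at least three points together contain more than $q^n$ elements.

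By Kung's theorem [9], a flat of rank $j$ has at most $(q^j-1)/(q-1)$ elements, which is less than $q^n$ for $j\le n$. Starting from any $e_1$, we can thus choose triangles $\{e_j,g_j,e_{j+1}\}$ with $e_{j+1}\notin\operatorname{cl}\{e_1,\dots,e_j\}$ for $j=1,\dots,n$. For any basis containing all the $e_j$, the path $e_1,g_1,e_2,\dots,e_{n+1}$ is induced. This contradicts $\pi(M)<2n$ and proves the claim.

Lemma 14 and (4) now give $f(t)\le q^{O(n)}\,t\log^2(2t)$. Therefore $f^{2n-2}(2)\le q^{O(n^2)}$. Apply Proposition 11 and Section 3. ∎

## 7. The lower bound

Let $\operatorname{pw}(M)$ be the minimum, over all orderings of $E$, of the largest connectivity of an initial segment. Then
$$\operatorname{pw}(M)\le\operatorname{bd}(M)^2.\tag{5}$$
Indeed, root an optimal decomposition at a centre and order its leaves by depth-first search. An initial segment is a union of at most $\operatorname{bd}(M)$ sets, each a union of branches at one node.

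Let $N$ and $L$ be connected matroids with at least three elements. For each $x\in E(N)$, take a copy of $L$ on a new set $E_x$. Extend it freely by an element $e_x$, obtaining a connected matroid $L_x$. Form $N\circ L$ by taking the 2-sum of $N$ with every $L_x$, identifying the basepoints $x$ and $e_x$. This is a connected matroid on $\bigcup E_x$.

**Lemma 15.**

1. $\operatorname{bw}(N\circ L)\le\max\{\operatorname{bw}(N),\operatorname{bw}(L)+1\}$.
2. $\operatorname{pw}(N\circ L)\ge\operatorname{pw}(N)+\operatorname{pw}(L)-2$.
3. $\pi(N\circ L)\le\max\{7,\pi(L),\pi(N)+4\}$.

*Proof.* (1) Adding one element increases branch-width by at most one. Branch-decompositions of the parts of a 2-sum can be glued at their basepoints without increasing the width.

(2) Fix an ordering of $E(N\circ L)$. For each $x$, choose $u_x\in E_x$ so that the initial segment of $E_x$ ending at $u_x$ has connectivity at least $\operatorname{pw}(L)$ in its copy of $L$. Order $E(N)$ according to the $u_x$. Choose $x$ so that the initial segment of $E(N)$ ending at $x$ has connectivity at least $\operatorname{pw}(N)$.

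Let $S$ be the initial segment of $E(N\circ L)$ ending at $u_x$. Put $S_1=\{y\ne x:u_y\in S\}$ and $S_2=S\cap E_x$.

For $y\ne x$, the connected matroid $L_y$ has a $U_{1,2}$-minor on $\{e_y,u_y\}$. Thus $N\circ L$ has the minor $N\oplus_2L_x$, with $u_y$ playing the role of $y$. The rank of a set in this 2-sum is at least its rank in $(N\setminus x)\oplus L$ minus one, with equality for the ground set. By (C1),
$$\lambda_{N\circ L}(S)\ge\lambda_{N\setminus x}(S_1)+\lambda_L(S_2)-1\ge\operatorname{pw}(N)+\operatorname{pw}(L)-2.$$

(3) A basis of a 2-sum comes from bases of its parts, exactly one of which contains the basepoint. Its fundamental graph is obtained from theirs by deleting the basepoints and completely joining their neighbourhoods.

Consequently, each fundamental graph $G$ of $N\circ L$ arises from fundamental graphs $H$ of $N$ and $G_x$ of $L_x$ as follows. Let $\Gamma_x$ be the neighbourhood of $e_x$ in $G_x$. Take the disjoint union of the graphs $G_x-e_x$, and completely join $\Gamma_x$ to $\Gamma_y$ whenever $xy\in E(H)$.

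Every circuit of $L_x$ through $e_x$ is spanning. So, if $e_x$ is outside the basis, it is adjacent to the whole basis. If $e_x$ is in the basis, each of its neighbours is adjacent to the whole basis. This has two consequences.

* **(a)** An induced path in $G_x$ starting at $e_x$ has at most four vertices.
* **(b)** An induced path in $G_x-e_x$ has at most $\max\{5,\pi(L)\}$ vertices.

For (b), if $e_x$ is outside the basis, then $G_x-e_x$ is a fundamental graph of $L$. Otherwise, a path meeting $\Gamma_x$ contains at most two basis elements, and a path avoiding $\Gamma_x$ lies in a fundamental graph of a restriction of $L$.

Let $P$ be an induced path of $G$. By (b), we may assume that it is not contained in one $E_x$.

Suppose some $\Gamma_x$ contains two vertices of $P$. Some vertex $v$ of $P$ outside $E_x$ is adjacent to all of $\Gamma_x$. It has no further neighbour on $P$, and a second such vertex would create a cycle. So $P$ lies in $E_x\cup\{v\}$. Replacing $v$ by $e_x$ and applying (a) in both directions gives $|P|\le7$.

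Otherwise each $\Gamma_x$ contains at most one vertex of $P$. Since $E_x$ can be entered or left only through $\Gamma_x$, the vertices of $P$ in $\bigcup\Gamma_x$ are consecutive. They correspond to an induced path of $H$. By (a), there are at most two further vertices at each end. Hence $|P|\le\pi(N)+4$. ∎

**Proof of the lower bound in Theorem 2.** Define
$$M_{i,0}=M_{0,j}=U_{3,6},\qquad M_{i,j}=M_{i-1,j}\circ M_{i,j-1}\quad(i,j\ge1).$$
The matroid $U_{3,6}$ has $\operatorname{bw}=\operatorname{pw}=\pi=3$. Lemma 15 and induction give
$$\operatorname{bw}(M_{i,j})\le j+3,\qquad \pi(M_{i,j})\le4i+3,\qquad \operatorname{pw}(M_{i,j})\ge\binom{i+j}{j}+2.$$
Take $i=\lfloor(n-3)/2\rfloor$ and $j=w-3$. Then $\pi(M_{i,j})<2n-1$, so by (1) there is no $M(F_n)$-minor. Inequality (5) gives the stated bound. ∎
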